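\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Zakharov System on $\T$ via the Resolvent]{A Resolvent Proof of Global Existence for the Zakharov System on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Compaan's global existence theorem for the one-dimensional periodic Zakharov system with rough wave data. It is based on replacing the operator $-\partial_x^2+n$ in the Hamiltonian by its Yosida approximation, and it needs no low-regularity local theory and no space-time norms. The proof applies to all data in $H^s\times H^{s-1}$ with $\frac12<s<1$, and it improves the polynomial growth bound.
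\end{abstract}

\maketitle

\section{Introduction \& Statement of Results}

This note concerns Zakharov's model \cite{Zak} for Langmuir waves in a plasma,
\[ iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad x\in\T=\R/2\pi\Z. \]
The field envelope $u$ is complex and the density fluctuation $n$ is real. As usual, $n_t$ is taken to have mean zero, so that $n_t=-v_x$ for a real $v$ of mean zero. The system then reads
\begin{equation}\label{eq:ZS}
\begin{cases}
iu_t+u_{xx}=nu,\\
n_t+v_x=0,\qquad v_t+n_x=-(|u|^2)_x,\\
(u,n,v)|_{t=0}=(u_0,n_0,v_0).
\end{cases}
\end{equation}
One may also use the variables $n^\pm=n\pm iD^{-1}n_t$, where $D=|\partial_x|$, whose linear flow is $e^{\mp itD}$. Since $\hat{n^\pm}(k)=\hat n(k)\pm\operatorname{sgn}(k)\hat v(k)$, the pairs $(n^+,n^-)$ and $(n,v)$ have comparable size in every norm used below. Smooth solutions conserve $\|u\|_{L^2}$ and the Hamiltonian
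\begin{equation}\label{eq:ham}
\lb Lu,u\rb+\tfrac12\|n\|_{L^2}^2+\tfrac12\|v\|_{L^2}^2,\qquad L=-\partial_x^2+n .
\end{equation}

The low-regularity theory on $\T$ begins with Bourgain \cite{Bour1}, who constructed global solutions almost surely with respect to the Gibbs measure. Takaoka \cite{Taka} proved local well-posedness in $H^{\frac12}\times L^2$. Deterministic global results below the energy space on tori rest on the I-method of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}. On $\T^2$, for mass below that of the ground state, Kishimoto \cite{Kish2} treated $H^s\times L^2$ with $s>\frac9{14}$. Wang \cite{Wang} has recently reached $s>\frac12$ by adding quartic and quintic corrections to Kishimoto's energy. On $\T$, Compaan allowed wave data rougher than $L^2$, measured in the norm $\|f\|_{\FL^{\beta,\infty}}=\sup_k\lb k\rb^\beta|\hat f(k)|$.

\begin{thm}[{\cite[Theorem 1.2]{Comp}}]\label{CompThm}
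Let $\frac12<s<1$ and $\frac1{2(2-s)}<\beta\le\frac12$. Given $u_0\in H^s$ and $n_0^\pm\in\FL^{\beta,\infty}$, there is a solution of \eqref{eq:ZS} on every interval $[0,T]$, with
\[ \max_{0\le t\le T}\Bigl(\|u-e^{it\partial_x^2}u_0\|_{H^s}+\|n^\pm-e^{\mp itD}n_0^\pm\|_{L^2}\Bigr)\le C\lb T\rb^{\max\{\alpha(1-s)\gamma,\,(\frac12-\beta)\gamma\}}. \]
Here $C$ depends on $s$, $\beta$ and the norms of the data, and $\alpha,\gamma$ are any numbers such that
\begin{gather*}
1-2\beta<\alpha<\min\Bigl\{\frac{\beta+\frac12-s}{2(1-s)},\ \frac{2\beta-s}{1-s}\Bigr\},\\
\gamma>\max\Bigl\{\frac1{(2s-1)\alpha},\ \frac1{\beta+\frac12-s-2\alpha(1-s)},\ \frac1{\alpha+2\beta-1},\ \frac1{2\beta-s-\alpha(1-s)}\Bigr\}.
\end{gather*}
\end{thm}

In \cite{Comp}, the restrictions $s<1$ and $\beta\le\frac12$ are imposed just before the statement, and the linear wave flow is written $e^{\pm it\partial_x}$. The proof there runs the I-method inside Bourgain's high-low iteration \cite{Bour2}. It uses Kishimoto's local theory, multilinear estimates and almost conservation law in Besov-type restriction spaces \cite{Kish1,Kish2}, together with a further case analysis for the rough linear wave. Our aim is to prove the theorem without any of these tools.

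The idea is as follows. The I-method truncates the Hamiltonian with a function of $-\partial_x^2$. This does not commute with the potential $n$, and the commutators have to be estimated in space-time norms. We truncate with a function of $L$ instead, replacing $L$ in \eqref{eq:ham} by its Yosida approximation $\kappa^2L(L+\kappa^2)^{-1}$. Because $iu_t=Lu$, no commutator arises. If the wave energy is truncated by $J=\kappa^2(\kappa^2-\partial_x^2)^{-1}$, the resulting energy $E$ satisfies the exact identity
\[ \frac{dE}{dt}=\int v\,\partial_x\bigl(|g|^2-J|u|^2\bigr),\qquad g=\kappa^2(L+\kappa^2)^{-1}u. \]
One integration by parts in time controls the right side. The same integration by parts puts the nonlinear part of the wave in $L^2$. Moreover, $E$ is finite for rough waves, so the data need not be split. We obtain the following result.

\begin{thm}\label{mainThm}
Let $\frac12<s<1$, let $n_0,v_0$ be real, and suppose $\|u_0\|_{H^s}+\|n_0\|_{H^{s-1}}+\|v_0\|_{H^{s-1}}\le M$. Then \eqref{eq:ZS} has a solution in $C([0,\infty);H^s\times H^{s-1}\times H^{s-1})$. The nonlinear part of the wave is continuous in $L^2$, and for all $T>0$,
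\[ \max_{0\le t\le T}\Bigl(\|u-e^{it\partial_x^2}u_0\|_{H^s}+\|n^\pm-e^{\mp itD}n_0^\pm\|_{L^2}\Bigr)\le C(M,s)\,\lb T\rb^{\frac{2(1-s)}{3s-1}}. \]
\end{thm}

\begin{remark}
Theorem \ref{mainThm} contains Theorem \ref{CompThm}. Indeed, $\FL^{\beta,\infty}$ embeds in $H^{s-1}$ whenever $\beta>s-\frac12$, and
\[ \frac1{2(2-s)}-\Bigl(s-\frac12\Bigr)=\frac{(1-s)(3-2s)}{2(2-s)}>0. \]
Also, every admissible pair has $\alpha>0$ and $\alpha\gamma>\frac1{2s-1}$, so that $\alpha(1-s)\gamma>\frac{1-s}{2s-1}>\frac{2(1-s)}{3s-1}$.
\end{remark}

Neither theorem asserts uniqueness, but for the data of Theorem \ref{CompThm} it follows from one more estimate. Fix $2\le p<\infty$, and let $Y$ be the space with norm $\|f\|_Y=\|f\|_{H^{s-1}}+\|\hat f\|_{\ell^p}$. It contains $L^2$, and it contains $\FL^{\beta,\infty}$ if $\beta>s-\frac12$ and $p>1/\beta$.

\begin{cor}\label{wellposed}
Let $\frac12<s<1$. For data in $H^s\times Y\times Y$ and any $T>0$, the solution belongs to $C([0,T];H^s\times Y\times Y)$ and is unique in this class. The solution map is Lipschitz on bounded sets.
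\end{cor}

The ingredients of our proof have precedents. Pecher \cite{Pech} used an almost conserved energy at the level of $H^s\times H^{s-1}$ on the line, for $s>\frac56$. The use of the resolvent at $-\kappa^2$, and the recovery of Sobolev norms by integrating in $\kappa$, come from the work of Killip-Vi\c{s}an-Zhang \cite{KVZ} on integrable equations. Sending $\kappa\to\infty$ to obtain compactness follows Killip-Vi\c{s}an \cite{KV}. Tracking functions of the instantaneous operator $L(t)$ is standard in linear adiabatic theory; see for instance \cite{MR}. Integration by parts in time is the normal form method \cite{Shat,BIT}. It was applied to \eqref{eq:ZS} by Erdo\u{g}an-Tzirakis \cite{ET} to prove smoothing, and by Kishimoto \cite{Kish3} to prove unconditional uniqueness. No result from these papers is assumed below.

We finish with notation. The measure on $\T$ is normalized, $\lb f,h\rb=\int f\bar h$, and $\|\cdot\|$ is the $L^2$ norm. We write $\lb k\rb=(1+k^2)^{1/2}$, and $P_{\le\kappa}$, $P_{>\kappa}$ for the sharp frequency projections. For $\kappa\ge1$, set
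\[ \sigma=1-s\in(0,\tfrac12),\qquad \lambda_k=(\kappa^2+k^2)^{\frac12},\qquad \hat{Jf}(k)=\kappa^2\lambda_k^{-2}\hat f(k). \]
The wave and Schr\"odinger parts are measured in the norms
\[ \|f\|_{W_\kappa}^2=\sum_k\lambda_k^{-2\sigma}|\hat f(k)|^2,\qquad \|h\|_{S_\kappa}^2=\|h\|^2+\|h_x\|_{W_\kappa}^2. \]
Both decrease as $\kappa$ increases. Since $\lb k\rb\le\lambda_k\le\kappa\lb k\rb$, we have
\begin{equation}\label{eq:norms}
\|f\|_{W_\kappa}\le\|f\|_{H^{s-1}}\le\kappa^\sigma\|f\|_{W_\kappa},\qquad
\|h\|_{S_\kappa}\lesssim\|h\|_{H^s}\le\kappa^\sigma\|h\|_{S_\kappa}.
\end{equation}
All implicit constants may depend on $s$.

\section{Proof of Theorem \ref{mainThm}}

We prove the bound for smooth approximate solutions and then pass to a limit. For an integer $K\ge1$, consider
\begin{equation}\label{eq:ZK}
iu_t+u_{xx}=nu,\qquad n_t+v_x=0,\qquad v_t+n_x=-P_{\le K}(|u|^2)_x,
\end{equation}
with data $P_{\le K}(u_0,n_0,v_0)$. Here $n$ and $v$ range over the real trigonometric polynomials of degree at most $K$. The nonlinearity is thus locally Lipschitz for $u\in H^j$, $j\ge1$, and Picard iteration gives a local solution. Conservation of $\|u\|$ bounds the forcing in the last equation, and hence bounds $n$ and $v$ on bounded time intervals. Gronwall's inequality then bounds each $\|u\|_{H^j}$. So the solution is global and smooth. No constant below depends on $K$.

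For this solution, define
\[ X_\kappa(t)^2=\|u_x\|_{W_\kappa}^2+\|n\|_{W_\kappa}^2+\|v\|_{W_\kappa}^2,\qquad
H_\kappa(t)=\lb Ju_x,u_x\rb+\tfrac12\lb Jn,n\rb+\tfrac12\lb Jv,v\rb. \]
Since $\int_N^\infty\frac{\kappa^2}{\kappa^2+k^2}\kappa^{-2\sigma}\frac{d\kappa}{\kappa}\approx(N^2+k^2)^{-\sigma}$, these are related by
\begin{equation}\label{eq:integral}
X_N(t)^2\approx\int_N^\infty\kappa^{-2\sigma}H_\kappa(t)\,\frac{d\kappa}\kappa\qquad(N\ge1).
\end{equation}
The following almost conservation law is proved in Section \ref{sec:energy}.

\begin{prop}\label{energy}
Let $(u,n,v)$ be as above, and suppose $\|u\|\le A$ and $X_\kappa\le A$ on $[0,T]$. If $\kappa\ge\kappa_0(A,s)$, then
\[ \kappa^{-2\sigma}|H_\kappa(T)-H_\kappa(0)|\le C(A,s)\bigl(\kappa^{-\sigma/2}+\lb T\rb\kappa^{3\sigma/2-1}\bigr). \]
\end{prop}

\subsection{A priori bound}
Fix $T>0$. Let $A\ge M$ and $N\ge\kappa_0(A,s)$, and suppose $X_N\le A$ on $[0,t]$ for some $t\le T$. By monotonicity of the norms, Proposition \ref{energy} applies on $[0,t]$ at every $\kappa\ge N$. Integrating it as in \eqref{eq:integral} gives
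\begin{equation}\label{eq:boot}
X_\kappa(t)^2\le C_0X_\kappa(0)^2+C(A,s)\bigl(\kappa^{-\sigma/2}+\lb T\rb\kappa^{3\sigma/2-1}\bigr)\qquad\text{for all }\kappa\ge N,
\end{equation}
where $C_0\ge1$ depends only on $s$. Note that $X_N(0)\le M$. Choose
\[ A^2=C_0M^2+2,\qquad N=C_1\lb T\rb^{\frac2{2-3\sigma}}=C_1\lb T\rb^{\frac2{3s-1}}, \]
with $C_1=C_1(M,s)\ge\kappa_0$ so large that the last term of \eqref{eq:boot} is at most $1$. Then $X_N\le A$ on $[0,t]$ implies $X_N(t)^2\le A^2-1$. By continuity, $X_N\le A$ and \eqref{eq:boot} hold on all of $[0,T]$. In the rest of this section constants may depend on $M$. By \eqref{eq:norms},
\begin{equation}\label{eq:ubound}
\|u(t)\|_{H^s}\lesssim N^\sigma\qquad(0\le t\le T).
\end{equation}

\subsection{Nonlinear part of the wave}
Let $(m,z)$ be $(n,v)$ minus the free wave with the same data. The free flow preserves $|\hat n(k)|^2+|\hat v(k)|^2$, so the bound $X_N\le A$ gives $\|P_{\le N}(m,z)\|\lesssim N^\sigma$.

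For the high frequencies, let $\kappa\ge N$. We apply Lemma \ref{parts} below with $b=\mathbf 1_{\kappa<|k-l|\le K}$, and then the product estimate of Lemma \ref{product}. This gives
\[ P_{>\kappa}P_{\le K}(|u|^2)_x=B_t+R,\qquad
\|B\|_{H^1}+\|R\|\lesssim\kappa^{2\sigma-1}\bigl(1+\|nu\|_{W_N}\bigr)\lesssim\kappa^{2\sigma-1}N^{\sigma/2}. \]
The pair $(\tilde m,\tilde z)=(P_{>\kappa}m,\,P_{>\kappa}z+B)$ has data $(0,B(0))$ and solves
\[ \tilde m_t+\tilde z_x=B_x,\qquad \tilde z_t+\tilde m_x=-R. \]
The $L^2$ energy estimate therefore yields
\begin{equation}\label{eq:tail}
\|P_{>\kappa}(m,z)(t)\|\lesssim\lb T\rb N^{\sigma/2}\kappa^{2\sigma-1}\qquad(0\le t\le T).
\end{equation}
Take $\kappa=N$ and recall that $\lb T\rb\lesssim N^{1-3\sigma/2}$. Adding the low frequencies, we find
\begin{equation}\label{eq:mbound}
\|(m,z)(t)\|\lesssim N^\sigma\qquad(0\le t\le T).
\end{equation}

\subsection{Passage to the limit}
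By \eqref{eq:ubound} and \eqref{eq:mbound}, the triples $(u,m,z)$ are bounded in $C([0,T];H^s\times L^2\times L^2)$ as $K$ varies. By Lemma \ref{product} with $\kappa=1$, multiplication is continuous from $H^{s-1}\times H^s$ to $H^{s-1}$. The equations thus bound the time derivatives of $u,m,z$ in $H^{s-2}$.

The high-frequency tails tend to zero as $\kappa\to\infty$, uniformly in $K$ and $t\le T$. For $(m,z)$ this is \eqref{eq:tail}. For $u$ it follows from \eqref{eq:boot}, because $\|P_{>\kappa}u\|_{H^s}\lesssim X_\kappa(t)$ and
\[ X_\kappa(0)\le\|\partial_xu_0\|_{W_\kappa}+\|n_0\|_{W_\kappa}+\|v_0\|_{W_\kappa}\to0 \]
by dominated convergence.

By the Arzel\`a-Ascoli theorem and a diagonal argument, $(u,m,z)$ converges in $C([0,T];H^s\times L^2\times L^2)$ for every $T$ along some sequence $K\to\infty$. The free waves converge in $C([0,T];H^{s-1}\times H^{s-1})$. Hence $nu$ and $|u|^2$ converge, and the limit solves \eqref{eq:ZS}. It inherits \eqref{eq:ubound} and \eqref{eq:mbound}. Since $\|e^{it\partial_x^2}u_0\|_{H^s}\le M$ and $N^\sigma\approx\lb T\rb^{2(1-s)/(3s-1)}$, the theorem follows. \qed

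\section{Bilinear Estimates}

Here we prove the two lemmas used above. In this section and the next, $\kappa\ge1$ is fixed, $W=W_\kappa$ and $S=S_\kappa$, and constants are independent of $\kappa$. We have $\|h\|_S=\|w\hat h\|_{\ell^2}$, where $w_k^2=1+k^2\lambda_k^{-2\sigma}$. This weight satisfies
\begin{equation}\label{eq:w}
\lb k\rb\lambda_k^{-\sigma}\le w_k\lesssim\lambda_k^{1-\sigma},\qquad \|1/w\|_{\ell^2}\lesssim\kappa^{\sigma/2}.
\end{equation}
For the last bound, note that $w_k^2\approx1+k^2\kappa^{-2\sigma}$ if $|k|\le\kappa$, that $w_k\approx|k|^s$ if $|k|>\kappa$, and that $s>\frac12$.

\begin{lem}\label{product}
We have $\|h\|_{L^\infty}\lesssim\kappa^{\sigma/2}\|h\|_S$ and $\|fh\|_W\lesssim\kappa^{\sigma/2}\|f\|_W\|h\|_S$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:w} by Cauchy-Schwarz. For the second, we claim that
\[ \frac{\lambda_{k-l}^\sigma}{\lambda_k^\sigma w_l}\lesssim\frac1{w_l}+\frac1{w_k}. \]
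If $|l|\le\lambda_k$, this holds because $\lambda_{k-l}\le2\lambda_k$. If $|l|>\lambda_k$, the left side is $\lesssim|l|^{2\sigma-1}\lambda_k^{-\sigma}\le\lambda_k^{\sigma-1}\lesssim1/w_k$. Now put $F=\lambda^{-\sigma}|\hat f|$ and $G=w|\hat h|$. By the claim and Young's inequality,
\[ \|fh\|_W\lesssim\|F*(G/w)\|_{\ell^2}+\|(F*G)/w\|_{\ell^2}\le2\|1/w\|_{\ell^2}\|F\|_{\ell^2}\|G\|_{\ell^2}. \qedhere \]
\end{proof}

The second lemma is the integration by parts in time. For a symbol $b$ on $\Z^2$, write
\[ Q_b(f,h)=\sum_{k,l}b(k,l)\,\hat f(k)\,\overline{\hat h(l)}\,e^{i(k-l)x}. \]

\begin{lem}\label{parts}
Suppose that
\begin{equation}\label{eq:symbol}
|b(k,l)|\lesssim\frac{|k|+|l|}{\kappa+|k|+|l|},
\end{equation}
and that $iu_t+u_{xx}=F$ with $u\in C_tH^s$ and $F\in C_tH^{s-1}$. Then $\partial_xQ_b(u,u)=B_t+R$, where at each time
\[ \|B\|_{H^1}+\|R\|\lesssim\kappa^{2\sigma-1}\|u\|_S\bigl(\|u\|_S+\|F\|_W\bigr). \]
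\end{lem}

\begin{proof}
Let $c(k,l)=-b(k,l)/(k+l+\frac12)$. The shift by $\frac12$ keeps the denominator away from zero, so there is no resonant case. Use $|k|+|l|\le|k+l|+2|l|$ and $\kappa+|k|+|l|\ge\kappa^{1-2\sigma}\lambda_k^\sigma\lambda_l^\sigma$, and then \eqref{eq:w}, to get
\[ |c(k,l)|\lesssim\frac{\kappa^{2\sigma-1}}{\lambda_k^\sigma\lambda_l^\sigma}\Bigl(1+\frac{|l|}{\lb k+l\rb}\Bigr)
\le\kappa^{2\sigma-1}\frac{w_l}{\lambda_k^\sigma}\Bigl(\frac1{\lb l\rb}+\frac1{\lb k+l\rb}\Bigr). \]
The last factor is square summable along each line $k-l=j$, uniformly in $j$. Apply Cauchy-Schwarz on each line and sum the squares over $j$. The same argument works with $k$ and $l$ exchanged, so
\begin{equation}\label{eq:Qc}
\|Q_c(f,h)\|+\|Q_c(h,f)\|\lesssim\kappa^{2\sigma-1}\|f\|_W\|h\|_S.
\end{equation}
Now define
\begin{equation}\label{eq:BR}
B=Q_c(u,u),\qquad R=-\tfrac12B_x+iQ_c(F,u)-iQ_c(u,F).
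\end{equation}
The stated bound follows from \eqref{eq:Qc}, since $B_x=Q_c(u_x,u)+Q_c(u,u_x)$ and $\|u\|_W,\|u_x\|_W\le\|u\|_S$. Finally, $\partial_t\hat u=-ik^2\hat u-i\hat F$ and $k^2-l^2+\frac12(k-l)=(k-l)(k+l+\frac12)$. Hence
\[ B_t-\tfrac12B_x=\partial_xQ_b(u,u)-iQ_c(F,u)+iQ_c(u,F), \]
which is the required identity. If $u$ is not smooth, perform this computation on frequency truncations of $u$ and $F$ and pass to the limit using \eqref{eq:Qc}.
\end{proof}

\section{Proof of Proposition \ref{energy}}\label{sec:energy}

Constants in this section may depend on $A$, so that $\|u\|_S+\|n\|_W+\|v\|_W\lesssim1$ on $[0,T]$. The symbols of $J$ and $\kappa^{-1}\partial_xJ$ are at most $\kappa/\lambda_k\le1$ in modulus. By \eqref{eq:w} and $2\sigma<1$, this gives
\begin{gather}
\|Jf\|\le\kappa^\sigma\|f\|_W,\qquad \|Jf\|_S\lesssim\kappa\|f\|_W,\label{eq:J1}\\
|\lb Jf,h\rb|+\kappa^{-1}|\lb\partial_xJf,h\rb|\lesssim\kappa^{2\sigma}\|f\|_W\|h\|_W.\label{eq:J2}
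\end{gather}

\subsection{The modified energy}
For $f\in L^2$, the equation $(L+\kappa^2)g=\kappa^2f$ is equivalent to $g+\kappa^{-2}J(ng)=Jf$. By \eqref{eq:J1} and Lemma \ref{product}, the map $g\mapsto\kappa^{-2}J(ng)$ has norm $O(\kappa^{\sigma/2-1})$ on $S$. Choose $\kappa_0$ so that this norm is at most $\frac12$. The equation then has a unique solution in $S$, which lies in $H^2$ because $n$ is smooth. Thus the self-adjoint operator $L+\kappa^2:H^2\to L^2$ is invertible. Taking $f=u$, we obtain
\begin{equation}\label{eq:g}
g:=\kappa^2(L+\kappa^2)^{-1}u=Ju+r,\qquad r=-\kappa^{-2}J(ng),\qquad \|g\|_S\lesssim1,\qquad \|r\|_S\lesssim\kappa^{\sigma/2-1}.
\end{equation}
Define
\[ E=\kappa^2\lb u-g,u\rb+\tfrac12\lb Jn,n\rb+\tfrac12\lb Jv,v\rb. \]
Since $\kappa^2(u-g)=-Ju_{xx}+J(ng)$, we have
\begin{equation}\label{eq:compare}
|E-H_\kappa|=|\lb J(ng),u\rb|\le\kappa^\sigma\|ng\|_W\|u\|\lesssim\kappa^{3\sigma/2}.
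\end{equation}

We now differentiate $E$. Its first term is the quadratic form of $\kappa^2-\kappa^4(L+\kappa^2)^{-1}$, evaluated at $u$. This operator commutes with $L$, so the two contributions of $u_t=-iLu$ cancel. Its time derivative is $\kappa^4(L+\kappa^2)^{-1}n_t(L+\kappa^2)^{-1}$, which contributes $\int n_t|g|^2=\int v\,\partial_x|g|^2$. By \eqref{eq:ZK} and $P_{\le K}v=v$, the wave terms contribute $-\int v\,\partial_xJ|u|^2$. Therefore
\[ \frac{dE}{dt}=\int v\,\partial_x\bigl(|g|^2-|Ju|^2\bigr)+\int v\,\partial_x\bigl(|Ju|^2-J|u|^2\bigr)=:\mathrm I+\mathrm{II}. \]

\subsection{The increment}
For the first term, $\partial_x(|g|^2-|Ju|^2)=2\Re(r_x\bar g+\bar r\,Ju_x)$. By \eqref{eq:g}, \eqref{eq:J2} and Lemma \ref{product},
\[ |\mathrm I|\lesssim\kappa^{-2}|\lb\partial_xJ(ng),vg\rb|+|\lb Ju_x,vr\rb|
\lesssim\kappa^{2\sigma-1}\|ng\|_W\|vg\|_W+\kappa^{2\sigma}\|u_x\|_W\|vr\|_W\lesssim\kappa^{3\sigma-1}. \]

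For the second term, $|Ju|^2-J|u|^2=JQ_b(u,u)$ with
\[ b(k,l)=\frac{\kappa^2\lambda_{k-l}^2}{\lambda_k^2\lambda_l^2}-1=-\frac{2\kappa^2kl+k^2l^2}{\lambda_k^2\lambda_l^2}. \]
Since $|b|\le3|k|/\lambda_k$, condition \eqref{eq:symbol} holds. Lemmas \ref{parts} and \ref{product}, with $F=nu$, give
\[ \partial_xQ_b(u,u)=B_t+R,\qquad \|B\|_{H^1}+\|R\|\lesssim\kappa^{5\sigma/2-1}. \]
Using the equation for $v_t$, we get
\[ \mathrm{II}=\int(Jv)(B_t+R)=\frac d{dt}\int(Jv)B+\int(Jv)R-\int\bigl(Jn+JP_{\le K}|u|^2\bigr)B_x. \]
Here $\|Jv\|+\|Jn\|\lesssim\kappa^\sigma$ by \eqref{eq:J1}, and $\||u|^2\|\le\|u\|_{L^\infty}\|u\|\lesssim\kappa^{\sigma/2}$. So each of the three integrals on the right is $O(\kappa^{7\sigma/2-1})$. Integrating $\mathrm I+\mathrm{II}$ over $[0,T]$ gives
\[ |E(T)-E(0)|\lesssim\lb T\rb\kappa^{7\sigma/2-1}. \]
Together with \eqref{eq:compare}, this proves the proposition. The proof of Theorems \ref{mainThm} and \ref{CompThm} is complete. \qed

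\section{Proof of Corollary \ref{wellposed}}

The free wave flow translates $n\pm v$, so it is bounded and strongly continuous on $Y\times Y$. Since $L^2\subset Y$, the solution of Theorem \ref{mainThm} lies in $C([0,T];H^s\times Y\times Y)$, with norm controlled by $T$ and the norm of the data.

Let $(u_j,n_j,v_j)$, $j=1,2$, be any two solutions in this class, and let $d(t)$ be their distance in $C([0,t];H^s\times Y\times Y)$. We claim that
\begin{equation}\label{eq:diff}
d(t)\lesssim d(0)+(\kappa^{2\sigma-1}+\kappa t)\,d(t)\qquad\text{for all }\kappa\ge1,
\end{equation}
with a constant depending only on $s$, $p$ and the norms of the two solutions. Taking $\kappa$ large and then $t$ small gives $d(t)\lesssim d(0)$, and iteration proves the corollary. It remains to prove \eqref{eq:diff}. We abbreviate $d=d(t)$.

\subsection{Wave part}
Apply Lemma \ref{parts} to each $u_j$ with $b=\mathbf 1_{|k-l|>\kappa}$, and let $B$ and $R$ be the differences of the resulting functions \eqref{eq:BR}. Lemma \ref{product} with $\kappa=1$ gives $\|n_ju_j\|_{H^{s-1}}\lesssim1$ and $\|n_1u_1-n_2u_2\|_{H^{s-1}}\lesssim d$. So $\|B\|_{H^1}+\|R\|\lesssim\kappa^{2\sigma-1}d$ by \eqref{eq:Qc} and \eqref{eq:norms}. The pair $(n_1-n_2,\,v_1-v_2+B)$ solves the wave system with forcing
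\[ \bigl(B_x,\ -R-P_{\le\kappa}(|u_1|^2-|u_2|^2)_x\bigr), \]
which is $O(\kappa d)$ in $L^2$. Duhamel's formula gives the wave part of \eqref{eq:diff}.

\subsection{Schr\"odinger part}
Define
\[ \hat{\Gamma(f,h)}(k)=\sum_{l:\,|k-l|>\kappa}\frac{\hat f(k-l)\,\hat h(l)}{(k-l)(k+l+\frac12)}. \]
Then
\begin{equation}\label{eq:Gamma}
\kappa\|\Gamma(f,h)\|_{H^s}+\|\Gamma(f_x,h)\|_{H^s}\lesssim\|f\|_Y\|h\|_{H^s},\qquad
\|\Gamma(f,F)\|_{H^s}\lesssim\|f\|_Y\|F\|_{H^{s-1}}.
\end{equation}
Indeed, the corresponding matrices on $\ell^2$ are dominated by $|\hat f(k-l)|$ times
\[ \frac{\lb k\rb^s}{\lb l\rb^s\lb k+l\rb}+\frac{\lb k\rb^s\lb l\rb^{1-s}}{\lb k-l\rb\lb k+l\rb}
\lesssim\frac1{\lb k+l\rb}+\frac1{\lb k-l\rb}+\frac{\lb k-l\rb^{s-1}}{\lb l\rb^s}. \]
Here we used that $\lb k\pm l\rb\approx\lb k\rb$ if $|k|>2|l|$, and that $\lb k\rb+\lb l\rb\lesssim\lb k-l\rb+\lb k+l\rb$. By H\"older's inequality, the first two terms on the right give matrices with row and column sums $O(\|\hat f\|_{\ell^p})$, so Schur's test applies. The third gives a matrix of Hilbert-Schmidt norm $O(\|f\|_{H^{s-1}})$. This proves \eqref{eq:Gamma}.

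The difference $u_1-u_2$ is forced by $n_1(u_1-u_2)+(n_1-n_2)u_2$. Each of these two products has the form $fh$, where
\[ f_t=-\phi_x,\qquad ih_t+h_{xx}=F,\qquad \bigl(\|f\|_Y+\|\phi\|_Y\bigr)\bigl(\|h\|_{H^s}+\|F\|_{H^{s-1}}\bigr)\lesssim d. \]
Differentiating the Fourier coefficients, as in Lemma \ref{parts}, gives
\[ fh+(i\partial_t+\partial_x^2)\Gamma(f,h)=(P_{\le\kappa}f)h-i\Gamma\bigl(\phi_x+\tfrac12f_x,h\bigr)+\Gamma(f,F). \]
By \eqref{eq:Gamma} and the algebra property of $H^s$, the right side is $O(\kappa d)$ in $H^s$, while $\|\Gamma(f,h)\|_{H^s}\lesssim d/\kappa$. Duhamel's formula, applied to $u_1-u_2+\Gamma(n_1,u_1-u_2)+\Gamma(n_1-n_2,u_2)$, gives the remaining part of \eqref{eq:diff}. \qed

\end{document}
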